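# A Short Proof of Numerical Composition for Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopi, Lee and Wutschitz [GLW21] showed that the privacy curve of a $k$-fold composition can be computed to any accuracy by a Fourier transform on a grid of mesh about $1/\sqrt k$. Their proof develops a calculus of approximate couplings. We prove the same theorem, for the same algorithm and parameters, without that calculus. Truncating all the privacy losses amounts to conditioning on one event, and on that event the output of the algorithm is an explicit function of the true losses. The analysis then needs only a two-line tail bound and one application of Hoeffding's inequality. It also reduces the additive error in $\delta$ by a third, and a short extra argument removes one of the theorem's two tail hypotheses.

## 1 Introduction

Differential privacy (DP) limits how much the output of an algorithm may depend on one person's data.

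**Definition 1.1** ([DMNS06, DKM+06]). An algorithm $\mathcal M$ is $(\varepsilon,\delta)$-DP if $\Pr[\mathcal M(D)\in S]\le e^\varepsilon\Pr[\mathcal M(D')\in S]+\delta$ for every event $S$ and every ordered pair of neighboring databases $D,D'$. The least such $\delta$, as a function of $\varepsilon\in\mathbb R$, is the *privacy curve* $\delta_{\mathcal M}(\varepsilon)$.

Private computations often run many DP algorithms in sequence, each seeing the earlier outputs. This is called *adaptive composition*. Advanced composition [DRV10] bounds the resulting privacy curve, but finding the optimal guarantee exactly is #P-complete [MV16].

Numerical methods use the fact that privacy losses add under composition [DR16]. Their distributions can therefore be discretized and convolved [MM18, SMM19], and the fast Fourier transform (FFT) makes this efficient [KJH20]. The algorithm ComposePRV of [GLW21] also shifts each discretized loss to restore its mean. The rounding errors then largely cancel, so the mesh can be about $1/\sqrt k$ rather than $1/k$.

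**Earlier analyses.** The proof in [GLW21] introduces *coupling approximations*, a relative of the Wasserstein distance, and passes through eleven auxiliary statements (their Section 5 and Appendix C). Ghazi, Kamath, Kumar and Manurangsi [GKKM22] reprove the same coupling rules and use them to analyze faster multi-stage algorithms. Other works study a different discretization [DGK+22] or FFT accounting for shuffling [TL26]. We know of no earlier proof of the theorem below that avoids the coupling calculus.

### 1.1 Our Contributions

We give a short proof of the main theorem of [GLW21]. Privacy loss random variables (PRVs), the notation $\delta_Y$ and the algorithm are defined in Sections 3 and 4.

**Theorem 1.2** ([GLW21, Theorem 5.5]). *Let $\varepsilon_{\rm err}>0$ and $0<\delta_{\rm err}<1$. Let $\mathcal M_1,\dots,\mathcal M_k$ be DP algorithms whose privacy curves have PRVs $Y_1,\dots,Y_k$, taken independent. Put $Y=\sum_iY_i$, and let $\delta_{\mathcal M}$ be the privacy curve of the adaptive composition. Suppose that $L\ge2+\varepsilon_{\rm err}$ and*

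$$\sum_{i=1}^k\delta_{\mathcal M_i}(L-2)\le\frac{\delta_{\rm err}}8,\qquad \delta_{\mathcal M}(L-2-\varepsilon_{\rm err})\le\frac{\delta_{\rm err}}4.\tag{1}$$

*Let $\widetilde Y$ be the output of ComposePRV with truncation parameter $L$ and mesh*

$$h=\frac{\varepsilon_{\rm err}}{\sqrt{\frac k2\log\frac{12}{\delta_{\rm err}}}}.\tag{2}$$

*Then for every $\varepsilon\in\mathbb R$,*

$$\delta_{\widetilde Y}(\varepsilon+\varepsilon_{\rm err})-\delta_{\rm err}\le\delta_Y(\varepsilon)=\delta_{\mathcal M}(\varepsilon)\le\delta_{\widetilde Y}(\varepsilon-\varepsilon_{\rm err})+\delta_{\rm err}.$$

*If there are $b$ distinct algorithms among the $\mathcal M_i$, the running time is $O\!\left(b\frac Lh\log\frac Lh\right)$.*

For $\delta_{\rm err}\ge1$ the inequalities are trivial. Our proof gives them with $\frac23\delta_{\rm err}$ in place of $\delta_{\rm err}$, and it needs no separate treatment of PRVs with mass at $+\infty$. Appendix A, which the main proof does not use, shows that the first condition in (1) can be deleted.

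**Our Techniques.** The proof in [GLW21] compares four random variables in turn: the true sum, the truncated sum, the discretized sum, and the discretized sum modulo $2L$. It builds a coupling for each step and glues them together. The last step needs a tail bound for the discretized sum, which need not be a PRV. That bound is obtained by going back through the first two steps, so their errors are paid twice.

Two observations remove this chain.

1. *Truncation changes the measure and leaves the variables alone.* The event $A$ that every loss lies in $(-L,L]$ is a product event. Conditioning on it performs all $k$ truncations and preserves independence. The only comparison needed is $\Pr[B\cap A]\le\Pr[B\mid A]$.
2. *Wrap-around needs no estimate of its own.* If the true sum is away from $\pm L$ and the total rounding error is small, reduction modulo $2L$ does nothing.

The algorithm, the use of Hoeffding's inequality on centered rounding errors, and the statement of the tail bound are due to [GLW21]. They derive the tail bound from an integral representation of the privacy curve and a formula for the PRVs of the reversed pair. We instead apply the definition of DP to the two tail events, a standard argument going back at least to Kasiviswanathan and Smith [KS14, Lemma 3.3].

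## 2 DP Preliminaries

For probability measures $P,Q$ on a common space and $\varepsilon\in\mathbb R$, write

$$\delta(P\|Q)(\varepsilon)=\sup_S\big(Q(S)-e^\varepsilon P(S)\big).$$

DP constrains a pair of output distributions in both orders, so we also use the *two-sided curve*

$$\bar\delta=\max\{\delta(P\|Q),\,\delta(Q\|P)\}.$$

Like [GLW21], we take the passage from adaptive algorithms to product measures from Dong, Roth and Su.

**Theorem 2.1** ([DRS22]; see also [ZDW22]). *Let $P=P_1\times\dots\times P_k$ and $Q=Q_1\times\dots\times Q_k$. The curve $\delta(P\|Q)$ depends only on the curves $\delta(P_i\|Q_i)$. If $\mathcal M_i$ is $(\varepsilon,\delta(P_i\|Q_i)(\varepsilon))$-DP for every real $\varepsilon$ and every value of the earlier outputs, then the adaptive composition is $(\varepsilon,\delta(P\|Q)(\varepsilon))$-DP for every $\varepsilon$.*

As in [GLW21, Theorem 2.4], the privacy curve $\delta_{\mathcal M}$ *of the adaptive composition* means this product curve, formed from pairs with $\delta(P_i\|Q_i)=\delta_{\mathcal M_i}$. It is the best guarantee implied by the individual curves. Theorem 2.1 plays no part in the error estimate, which uses only the following inequality.

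**Theorem 2.2** (Hoeffding [Hoe63]). *If $R$ is a sum of $k$ independent mean-zero random variables, each confined to an interval of length $h$, then $\Pr[|R|\ge t]\le2\exp(-2t^2/(kh^2))$ for all $t>0$.*

## 3 Privacy Loss Random Variables (PRVs)

Let $p,q$ be densities of $P,Q$ with respect to a common measure. The *PRV* of $(P,Q)$, or of its curve $\delta(P\|Q)$, is the function $Y=\log(q/p)$, regarded as a random variable under $Q$. It lies in $(-\infty,+\infty]$ almost surely. For any random variable $Z$ with values in this range, define

$$\delta_Z(\varepsilon)=\mathbb E\,\varphi_\varepsilon(Z),\qquad\text{where }\ \varphi_\varepsilon(z)=(1-e^{\varepsilon-z})_+ .$$

Note that $\varphi_\varepsilon(z)$ lies in $[0,1]$ and is a nondecreasing function of $z-\varepsilon$.

The supremum defining $\delta(P\|Q)(\varepsilon)$ is attained at $S=\{q>e^\varepsilon p\}$. This gives the familiar formula [SMM19]

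$$\delta(P\|Q)(\varepsilon)=\int(q-e^\varepsilon p)_+=\delta_Y(\varepsilon).\tag{3}$$

Densities of product measures multiply. Hence the PRV of a product pair is $Y=Y_1+\dots+Y_k$, where $Y_i$ is the PRV of $(P_i,Q_i)$ evaluated at the $i$th coordinate. The $Y_i$ are independent under $Q$.

## 4 Numerical composition of privacy curves

Fix $h>0$ and $L\in\frac h2+h\mathbb Z_{>0}$. For real $y$, define rounding and wrapping as follows:

- $r(y)$ is the multiple of $h$ with $y-r(y)\in(-\frac h2,\frac h2]$;
- $w(y)$ is the point of $(-L,L]$ congruent to $y$ modulo $2L$.

> **Algorithm 1: ComposePRV** [GLW21]
>
> 1. Let $Y_i^L$ be $Y_i$ conditioned on $-L<Y_i\le L$. Tabulate the law of $r(Y_i^L)$ from the CDF of $Y_i$.
> 2. Set $\mu_i=\mathbb E[Y_i^L]-\mathbb E[r(Y_i^L)]$ and $\widetilde Y_i=r(Y_i^L)+\mu_i$.
> 3. Use the FFT to find the law of $\widetilde Y=w(\widetilde Y_1+\dots+\widetilde Y_k)$, with independent summands.
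> 4. Return this law and the curve $\delta_{\widetilde Y}$.

Steps 1 and 2 are the subroutine DiscretizePRV. Its pseudocode in [GLW21] has bins covering $(-L,L]$ but writes the conditional mean over $[-L,L]$. We use the half-open interval for both, as their analysis does.

As in [GLW21], arithmetic is exact, and the CDFs and truncated means are available to the algorithm. Repeated inputs are listed once, with their multiplicities.

## 5 Error analysis

**Lemma 5.1.** *Let $(P,Q)$ have PRV $Y$ and two-sided curve $\bar\delta$. For every $a\ge0$,*

$$Q(|Y|\ge a+2)\le\tfrac43\,\bar\delta(a).$$

*Proof.* Let $S=\{Y\ge a+2\}$ and $T=\{Y\le-a-2\}$. Since $e^2>7$, we have $q\ge7e^ap$ on $S$ and $p\ge7e^aq$ on $T$. Hence

$$\bar\delta(a)\ge Q(S)-e^aP(S)\ge\tfrac67Q(S),\qquad \bar\delta(a)\ge P(T)-e^aQ(T)\ge6\,Q(T).$$

The claim follows because $\frac76+\frac16=\frac43$. ∎

We prove the error bound for arbitrary pairs of measures and then read off Theorem 1.2.

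**Theorem 5.2.** *Let $\varepsilon_{\rm err}>0$ and $0<\delta_{\rm err}<1$. Let $(P_i,Q_i)$ have PRV $Y_i$ and two-sided curve $\bar\delta_i$. Let the product pair $(P,Q)$ have PRV $Y$ and two-sided curve $\bar\delta$. Suppose that $L\ge2+\varepsilon_{\rm err}$ and*

$$\sum_{i=1}^k\bar\delta_i(L-2)\le\frac{\delta_{\rm err}}8,\qquad\bar\delta(L-2-\varepsilon_{\rm err})\le\frac{\delta_{\rm err}}4.\tag{4}$$

*Then the output of ComposePRV with mesh (2) satisfies, for every $\varepsilon\in\mathbb R$,*

$$\delta_{\widetilde Y}(\varepsilon+\varepsilon_{\rm err})-\tfrac23\delta_{\rm err}\le\delta_Y(\varepsilon)\le\delta_{\widetilde Y}(\varepsilon-\varepsilon_{\rm err})+\tfrac23\delta_{\rm err}.\tag{5}$$

*With $b$ distinct inputs, the running time is $O\!\left(b\frac Lh\log\frac Lh\right)$.*

*Proof.* Let $A$ be the event that $-L<Y_i\le L$ for all $i$. Lemma 5.1, applied to each pair and to the product, gives

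$$Q\big(A^c\cup\{|Y|\ge L-\varepsilon_{\rm err}\}\big)\le\frac43\left(\frac{\delta_{\rm err}}8+\frac{\delta_{\rm err}}4\right)=\frac{\delta_{\rm err}}2.\tag{6}$$

In particular $Q(A)>0$. On $A$, define

$$R=\sum_{i=1}^k\big(r(Y_i)+\mu_i-Y_i\big),\qquad W=w(Y+R).$$

Since $A$ is a product event, under $Q(\cdot\mid A)$ the $Y_i$ are independent and have the laws of the $Y_i^L$. So under this measure $W$ has exactly the law of $\widetilde Y$. Under the same measure, the summands of $R$ are independent, have mean zero by the choice of $\mu_i$, and lie in intervals of length $h$. Hoeffding's inequality and (2) give

$$Q\big(|R|>\varepsilon_{\rm err}\ \big|\ A\big)\le2\exp\left(-\frac{2\varepsilon_{\rm err}^2}{kh^2}\right)=\frac{\delta_{\rm err}}6.\tag{7}$$

Let $G$ be the part of $A$ on which $|Y|<L-\varepsilon_{\rm err}$ and $|R|\le\varepsilon_{\rm err}$. By (6) and (7), $Q(G^c)\le\frac23\delta_{\rm err}$. On $G$ we have $|Y+R|<L$, so $W=Y+R$ and $|W-Y|\le\varepsilon_{\rm err}$. Therefore

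$$\varphi_{\varepsilon+\varepsilon_{\rm err}}(W)\le\varphi_\varepsilon(Y)\le\varphi_{\varepsilon-\varepsilon_{\rm err}}(W)\qquad\text{on }G.$$

If $f,g$ take values in $[0,1]$ and $f(Y)\le g(W)$ on $G$, then

$$\mathbb E_Q f(Y)\le\mathbb E_Q[g(W)\mathbf 1_A]+Q(G^c)\le\mathbb E\,g(\widetilde Y)+\tfrac23\delta_{\rm err},$$

because $\mathbb E_Q[g(W)\mathbf 1_A]=Q(A)\,\mathbb E\,g(\widetilde Y)$. Taking $(f,g)=(\varphi_\varepsilon,\ \varphi_{\varepsilon-\varepsilon_{\rm err}})$ gives the upper bound in (5). Taking $(f,g)=(1-\varphi_\varepsilon,\ 1-\varphi_{\varepsilon+\varepsilon_{\rm err}})$ gives the lower bound.

*Running time.* The count follows [GLW21]. Put $N=2L/h$. The law of $r(Y_i^L)/h$ is a vector indexed by $\mathbb Z/N\mathbb Z$. Transform the $b$ distinct vectors, raise them entrywise to their multiplicities, multiply, and invert. Each transform takes $O(N\log N)$ operations, for any $N$ [Blu70]. Repeated squaring takes $O(bN\log k)$ operations, and $k\le N^2$ by (2).

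The shifts only relabel entry $j$ as the point $w(jh+\sum_i\mu_i)$. Finally,

$$\delta_{\widetilde Y}(\varepsilon)=\Pr[\widetilde Y>\varepsilon]-e^\varepsilon\,\mathbb E\big[e^{-\widetilde Y}\mathbf 1_{\widetilde Y>\varepsilon}\big],$$

so two arrays of suffix sums, built in $O(N)$ time, describe the whole curve. ∎

*Proof of Theorem 1.2.* Let $Y_i$ be the PRV of $(P_i,Q_i)$, where $\delta(P_i\|Q_i)=\delta_{\mathcal M_i}$. We only need to check that the order of each pair does not matter. Replacing $S$ by its complement shows that, for any pair,

$$\delta(Q\|P)(\varepsilon)=1-e^\varepsilon+e^\varepsilon\delta(P\|Q)(-\varepsilon).$$

Taking the supremum over ordered neighboring databases gives $\delta_{\mathcal M_i}(\varepsilon)=1-e^\varepsilon+e^\varepsilon\delta_{\mathcal M_i}(-\varepsilon)$. Hence $\delta(Q_i\|P_i)=\delta_{\mathcal M_i}$ too, and $\bar\delta_i=\delta_{\mathcal M_i}$. By Theorem 2.1 and (3), $\bar\delta=\delta_{\mathcal M}=\delta_Y$. Thus (1) is (4), and Theorem 5.2 applies. ∎

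**Remark 5.3** (Asymmetric pairs). The statement in [GLW21] asks for $\delta_{Y_i}=\delta_{\mathcal M_i}$ only at $\varepsilon\ge0$. This admits asymmetric pairs, such as those arising from subsampling, and Theorem 5.2 covers them too. In [GLW21], the PRVs of an algorithm obey its DP guarantee in both orders; see the first line of the proof of their Lemma 5.4. That is, $\bar\delta_i\le\delta_{\mathcal M_i}$ and $\bar\delta\le\delta_{\mathcal M}$ on $[0,\infty)$. So (1) again implies (4), and their bounds on $\delta_Y$ follow. Appendix B shows that this convention is necessary.

For asymmetric pairs, the order with the larger curve can change under composition [LRKS24]. Since (4) is symmetric, Theorem 5.2 applies to both orders. The maximum of the two computed curves then approximates $\bar\delta$ with the same errors.

## Appendix A: Removing the condition on the individual curves

The privacy of the composition already controls all $k$ losses at once. The proof splits according to the first large loss, as in the classical maximal inequalities of Lévy and Ottaviani.

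**Lemma A.1.** *Let $(P,Q)$ be a product pair with PRV $Y=\sum_iY_i$. If $a\ge0$ and $\bar\delta(a)\le\delta\le\frac14$, then*

$$Q\big(\max\{|Y|,|Y_1|,\dots,|Y_k|\}\ge a+2\big)\le\tfrac95\,\delta.$$

*Proof.* Call an event $S$ *lopsided* if $Q(S)\ge\frac72e^aP(S)$. A disjoint union of lopsided events is lopsided. Since $Q(S)-e^aP(S)\le\delta$, every lopsided event satisfies

$$Q(S)\le\tfrac75\delta<\tfrac12,\qquad P(S)\le\tfrac25\delta.\tag{8}$$

Let $E_j=\{Y_j\ge a+2\}$ and $U_j=E_1\cup\dots\cup E_j$. The event $U_0=\emptyset$ is lopsided. If $U_{j-1}$ is lopsided, then independence, (8) and $e^2>7$ give

$$Q(E_j\setminus U_{j-1})=Q(E_j)\big(1-Q(U_{j-1})\big)\ge\tfrac12Q(E_j)\ge\tfrac72e^aP(E_j).$$

So $E_j\setminus U_{j-1}$ is lopsided, and hence so is $U_j$. Every event contained in $\{Y\ge a+2\}$ is also lopsided. Therefore $U=U_k\cup\{Y\ge a+2\}$ is lopsided, and $Q(U)\le\frac75\delta$.

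Exchanging $P$ and $Q$ negates every log-likelihood ratio. So $V=\{\min\{Y,Y_1,\dots,Y_k\}\le-a-2\}$ is lopsided for the exchanged pair, and the second bound in (8) gives $Q(V)\le\frac25\delta$. Adding the two bounds proves the lemma. ∎

**Corollary A.2.** *Theorems 1.2 and 5.2 hold without the first condition in (1) and (4), respectively.*

*Proof.* That condition was used only in (6). Lemma A.1, with $a=L-2-\varepsilon_{\rm err}$ and $\delta=\delta_{\rm err}/4$, bounds the left side of (6) by $\frac9{20}\delta_{\rm err}<\frac12\delta_{\rm err}$. ∎

Thus, given any $a\ge0$ with $\delta_{\mathcal M}(a)\le\delta_{\rm err}/4$, every admissible $L\ge a+2+\varepsilon_{\rm err}$ works. The individual guarantees at level $\delta_{\rm err}/(8k)$ in [GLW21, Remark 5.6] are not needed.

## Appendix B: Why both orders are needed

The theorem would fail if $Y_i$ were allowed to be any PRV whose curve merely agrees with $\delta_{\mathcal M_i}$ on $[0,\infty)$.

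Let $k=1$, and let $\mathcal M_1$ report a bit truthfully with probability $\frac23$. Put $m=1/(3(e^5-1))$. Let $Y_1$ take the values $\log2,\ 0,\ -5$ with probabilities $\frac23,\ \frac13-m,\ m$. Then $\mathbb Ee^{-Y_1}=1$, so $Y_1$ is the PRV of a pair: take $Q$ to be its law and $dP=e^{-y}\,dQ$. For $\varepsilon\ge0$,

$$\delta_{Y_1}(\varepsilon)=\delta_{\mathcal M_1}(\varepsilon)=\tfrac23\left(1-\tfrac12e^\varepsilon\right)_+ .$$

Hence (1) holds for every $\delta_{\rm err}>0$ when $L\in[3,4]$ and $\varepsilon_{\rm err}\le0.3$.

Truncation discards the atom at $-5$ and divides the other masses by $1-m$. As $\varepsilon_{\rm err},\delta_{\rm err}\to0$, we therefore have

$$\delta_{\widetilde Y}(\varepsilon_{\rm err})-\delta_{\rm err}\ \longrightarrow\ \frac1{3(1-m)}>\frac13=\delta_{Y_1}(0),$$

which violates the lower bound. In the reverse order this pair does not obey the DP guarantee of $\mathcal M_1$, so the convention of [GLW21] recalled in Remark 5.3 excludes it.
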